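\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{claim}{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\cof}{\operatorname{cof}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\Ult}{\operatorname{Ult}}
\newcommand{\Hull}{\operatorname{Hull}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\Lp}{\operatorname{Lp}}
\newcommand{\LCC}{\mathrm{LCC}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\ADLR}{\mathrm{AD}^{L(\mathbb R)}}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\M}{\mathcal M}
\newcommand{\ins}{\trianglelefteq}
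\newcommand{\pins}{\vartriangleleft}
\newcommand{\rest}{\mathbin{\upharpoonright}}

\title{Determinacy in $L(\mathbb R)$ from long Chang's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adolf derived projective determinacy from $(\aleph_{\omega+1},\aleph_{\omega+2},\ldots)\twoheadrightarrow(\aleph_1,\aleph_2,\ldots)$ and the $\GCH$, and asked whether $\ADLR$ follows. We show that it does, and that the sharp for a proper class of Woodin cardinals exists over every bounded subset of $\aleph_{\omega+\omega}$. The $\GCH$ is needed only at infinitely many of the cardinals $\aleph_{\omega+n}$. For projective determinacy we need no cardinal arithmetic at all.
\end{abstract}

\section{Introduction}

Write $\lambda_n:=\aleph_{\omega+n}$ and $\Omega:=\aleph_{\omega+\omega}$. The long Chang's Conjecture
\[(\aleph_{\omega+1},\aleph_{\omega+2},\ldots)\twoheadrightarrow(\aleph_1,\aleph_2,\ldots),\]
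abbreviated $\LCC$, asserts that each structure on $\Omega$ in a countable language has a substructure $X$ with $|X\cap\lambda_n|=\aleph_n$ for all $n\geq1$.

For two-cardinal principles such as $(\aleph_3,\aleph_2)\twoheadrightarrow(\aleph_2,\aleph_1)$, the lower bounds of \cite{Cox,Schindler} lie well below a Woodin cardinal. Adolf \cite{Adolf} found that the long version gives more. Together with the $\GCH$ it implies projective determinacy in every extension by a forcing of size less than $\Omega$. This is the best lower bound we know of. Our main theorem strengthens it and answers Question 2 of that paper.

A premouse is \emph{meek} if no extender on its sequence has a critical point that is a limit of Woodin cardinals of the level at which it is indexed. Thus the least mouse that is not meek is the sharp for a proper class of Woodin cardinals.

\begin{thm}\label{main}
Assume $\LCC$, and that $2^{\lambda_n}=\lambda_{n+1}$ for infinitely many $n$. Then over every bounded subset of $\Omega$ there is an $\Omega$-iterable mouse that is not meek. Consequently there is an inner model with a proper class of Woodin cardinals, and $\ADLR$ holds in $V$ and in every extension by a forcing of size less than $\Omega$.
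\end{thm}

We have not been able to remove the remaining cardinal arithmetic from Theorem \ref{main}. We can remove it from Adolf's theorem.

\begin{thm}\label{pd}
$\LCC$ implies that projective determinacy holds in $V$ and in every extension by a forcing of size less than $\Omega$.
\end{thm}

From \cite{Adolf} we take the idea of using cofinalities to force infinitely many drops in an iteration. There, the mouse to be iterated comes from an earlier step of an induction. We obtain it instead by threading a square sequence. This excludes the core model over any set, and relative to any of the usual operators, with no need for mouse reflection.

The natural core model induction for $\ADLR$ would take place in a model without dependent choice \cite[Section 5]{Adolf}. We avoid it and show directly that $K^c$ is not meek. The main new device is a mouse operator which, given a premouse, either shows that its height is not Woodin or exhibits a failed iteration of it.

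\subsection{Fine structure conventions}

We use the indexing of \cite{FSIT} and the basic theory in \cite{Outline}. Results published for Jensen's indexing are translated by \cite{Fuchs}. Premice are built over a \emph{base}, that is, a self-wellordered set in $H_\Omega$. We write $o(M)$ for the height of $M$, $M|\alpha$ for its level of height $\alpha$, and $M\|\alpha$ for that level without its top extender. A \emph{mouse} is a premouse whose countable hulls are $(\omega_1,\omega_1+1)$-iterable. $\Lp(y)$ is the union of the sound mice over $y$ that project to $y$.

An ordinal $\delta$ is a \emph{strong cutpoint} of $M$ if no extender $E$ of $M$ has $\crit(E)\leq\delta<\lh(E)$. We then also regard $M$ as a premouse over $M|\delta$. Meek premice are tame, and their Woodin cardinals and limits of Woodin cardinals are strong cutpoints.

Fix a large regular $\theta$. For $a\in Z\prec H_\theta$, the image of $a$ under the transitive collapse of $Z$ is $a_Z$. A \emph{$\kappa$-hull} is a $Z\prec H_\theta$ that contains the objects under discussion and satisfies $|Z|<\kappa$ and $Z\cap\kappa\in\kappa$.

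Let $y$ be a passive premouse of height $\delta$. A \emph{Q-structure for $y$} is a $\delta$-sound $Q\trianglerighteq y$, with $\delta$ as a strong cutpoint, such that $Q$ is the first of its levels to define a new bounded subset of $\delta$ or a failure of the Woodinness of $\delta$. At most one Q-structure is a mouse over $y$, and it is a level of $\Lp(y)$. A normal tree $\T$ is \emph{guided} if, for each limit $\xi<\lh(\T)$, the branch $[0,\xi)_\T$ has a Q-structure which is a mouse over $\M(\T\rest\xi)$. The following is the usual reflection argument; see \cite{CMMW} and \cite[Lemma 1.3]{Adolf}.

\begin{fact}\label{guided}
Let $\T$ be a guided putative tree on a tame mouse $M$. Suppose that $M$ has a largest cardinal and no Woodin cardinal, or that $M$ is sound and $\T$ is above $\rho_\omega(M)$. For countable $Y\prec H_\theta$, the tree $\T_Y$ follows every iteration strategy for $M_Y$. In particular the models of $\T$ are mice. If $\T$ has limit length and $\Lp(\M(\T))$ contains a Q-structure for $\M(\T)$, then this is the Q-structure of a unique cofinal branch.
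\end{fact}

Let $S\models\ZFC^-$ be a mouse with largest cardinal $\nu$. A \emph{collapsing mouse} for $S$, of degree $k$, is a $\nu$-sound mouse $Q$ extending $S$ with $(\nu^+)^Q=o(S)$ and $\rho_{k+1}(Q)\leq\nu<\rho_k(Q)$.

\begin{fact}[{\cite{SZ}; for threads, \cite{Threads} and \cite[Section 4]{JSSS}}]\label{square}
A tame such $S$ has a canonical $\square_\nu$-sequence $\vec C^S$, indexed by a club in $o(S)$ and uniformly definable over $S$. Suppose that $\cof(o(S))>\omega$, that $\vec C^S$ has a thread, and that one of the following holds.
\begin{itemize}
\item[(i)] $\nu$ is a strong cutpoint of $S$, and $\vec C^S$ is computed over the base $S|\nu$.
\item[(ii)] $\nu$ is a limit cardinal of $S$, $\nu$ is regular in $V$, and $\cof(o(S))\geq\nu$.
\end{itemize}
Then $S$ has a collapsing mouse $Q$, say of degree $k$. It is the direct limit of levels of $S$ along the thread, under maps that fix $\nu$ pointwise and preserve $r\Sigma_{k+1}$ statements upwards. In case (ii), $Q$ is sound and $\rho_\omega(Q)=\nu$.
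\end{fact}

An \emph{operator} $F$ is one of the following:
\begin{itemize}
\item a first order mouse operator which is defined on all bases above a given one and relativizes well;
\item the join of the $\Omega$-strategies of a set in $H_\Omega$ of premice, each of which has a unique such strategy.
\end{itemize}
For $F$-mice, the models $L^F[A]$, their sharps $F^\#(A)$, and $M_1^{F,\#}(A)$, see \cite{CMI,ST}. As is customary in core model inductions \cite{CMI,PFA}, we quote Facts \ref{guided}, \ref{square} and \ref{K} in their relativizations to $F$-mice. In Sections 2 and 3 the word ``mouse'' includes this case.

Section 2 constructs the hulls we use. Section 3 proves that $M_1^{F,\#}$ exists for every operator $F$, and deduces Theorem \ref{pd}. Section 4 proves Theorem \ref{main}. We assume $\LCC$ from now on.

\section{Long Chang's Conjecture and threads}

Without cardinal arithmetic we cannot ask for countably closed hulls. The following property replaces countable closure.

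\begin{definition}
$X\prec H_\theta$ is \emph{correct from $m$} if for all $n\geq m$ the set $X\cap\lambda_n$ has ordertype $\aleph_n$ and is stationary in its supremum.
\end{definition}

In this case $(\lambda_n)_X=\aleph_n$ for $n\geq m$. So the collapse of $X$ and $V$ have the same cardinals in $[\aleph_m,\aleph_\omega]$, and a cofinality which the collapse computes to be in this interval is the true one.

\begin{lemma}\label{hull}
Every $p\in H_\theta$ belongs to a hull that is correct from some $m$.
\end{lemma}

\begin{proof}
Take $X_0\prec H_\theta$ with $p\in X_0$ and $|X_0\cap\lambda_n|=\aleph_n$ for $n\geq1$. Write $\chi(\mu):=\sup(X_0\cap\mu)$. For $n\geq2$ the proper initial segments of $X_0\cap\lambda_n$ have size at most $\aleph_{n-1}$, so $\otp(X_0\cap\lambda_n)=\aleph_n$.

Let $\xi<\Omega$ be a limit point of $X_0$. Put $\xi^*:=\min(X_0\setminus\xi)$ and $\mu_\xi:=\cof(\xi^*)$, and fix a continuous increasing cofinal $c_\xi:\mu_\xi\to\xi^*$ in $X_0$. Then $c_\xi$ maps $\chi(\mu_\xi)$ cofinally into $\xi$. Hence $\cof(\xi)=\cof(\chi(\mu_\xi))$, and $\xi$ is either $\xi^*$ or $c_\xi(\chi(\mu_\xi))$.

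Choose $\varepsilon\in\{\omega,\omega_1\}$ different from $\cof(\chi(\lambda_1))$. If $\xi<\chi(\lambda_2)$ is a limit point of $X_0$ of cofinality $\varepsilon$, then $\mu_\xi<\aleph_\omega$. So there is $k$ such that $\mu_\xi=\aleph_k$ for stationarily many $\xi<\chi(\lambda_2)$. Let
\[X:=\{f(\zeta): f\in X_0,\ \operatorname{dom}(f)=\omega_k,\ \zeta<\omega_k\}\prec H_\theta .\]
All these $\xi$ belong to $X$, and $\sup(X\cap\mu)=\chi(\mu)$ for regular $\mu\in(\aleph_k,\Omega)$. It follows that $|X\cap\mu^+|\leq|X_0\cap\mu^+|\cdot|X\cap\mu|$ for cardinals $\mu\in[\aleph_k,\Omega)$. By induction, $|X\cap\lambda_n|=\aleph_k+\aleph_n$ for $n\geq1$. So $\otp(X\cap\lambda_n)=\aleph_n$ for $n\geq m:=k+3$.

Finally let $n\geq m$ and let $C\subseteq\chi(\lambda_n)$ be club. Pick a common limit point $\xi$ of $C$ and $X_0$ of cofinality $\aleph_2$. Then $\mu_\xi=\lambda_2$, so $c_\xi$ carries the stationary set $X\cap\chi(\lambda_2)$ to a stationary subset of $\xi$ contained in $X$. This set meets $C$.
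\end{proof}

\begin{lemma}\label{thread}
Let $X$ be correct from $m$. Let $S\in X$ be a tame mouse that satisfies $\ZFC^-$ and has a largest cardinal. If $\cof(o(S))=\lambda_n$ with $n\geq m$, then $\cof(o(S_X))=\aleph_n$ and $\vec C^{S_X}$ has a thread.
\end{lemma}

\begin{proof}
Let $\tau:=\sup(X\cap o(S))$. Using a continuous cofinal map $\lambda_n\to o(S)$ in $X$, we see that $\tau<o(S)$, that $\cof(\tau)=\aleph_n$, and that $X\cap\tau$ is stationary in $\tau$. So unboundedly many limit points $\xi$ of $C^S_\tau$ are in $X$. For these we have $C^S_\tau\cap\xi=C^S_\xi\in X$. The union of the sets $(C^S_\xi)_X$ is a thread.
\end{proof}

\begin{lemma}\label{limit}
If $W$ is a tame mouse of height $\Omega$, then all but finitely many $\lambda_n$ are limit cardinals of $W$.
\end{lemma}

\begin{proof}
Take a correct $X\ni W$. If $n$ is large and $\lambda_n=(\nu^+)^W$, apply Lemma \ref{thread} to $W|\lambda_n$. The thread has ordertype $\aleph_n$, but its proper initial segments have ordertype at most $\nu_X<\aleph_n$.
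\end{proof}

\section{Towards one more Woodin cardinal}

The first lemma will be used again in Section 4. It does not assume that $\T$ is a tree on an iterable premouse.

\begin{lemma}\label{long}
Let $\kappa>\omega$ be regular, and let $S\models\ZFC^-$ be a mouse with largest cardinal $\kappa$ and $\cof(o(S))\geq\kappa$. Let $\T$ be a normal tree of length $\kappa+1$ on a premouse of size less than $\kappa$, with $\M(\T\rest\kappa)=S|\kappa$. Then some $Q\pins\M^\T_\kappa$ is a collapsing mouse for $S$. Moreover $\rho_\omega(Q)=\kappa$, and $Q_Z\pins S|\kappa$ for every $\kappa$-hull $Z$.
\end{lemma}

\begin{proof}
Let $Z$ be a $\kappa$-hull and $\beta:=Z\cap\kappa$. As in the proof of the comparison lemma, $(\M^\T_\kappa)_Z=\M^\T_\beta$, and the uncollapse map restricts to $i^\T_{\beta,\kappa}$, which has critical point $\beta$. So $\beta$ is a cardinal of $S$, and $\M^\T_\beta$ agrees with $S$ below their common $\beta^+$.

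If $R\pins S$ is in $Z$ and projects to $\kappa$, then $R_Z\pins S$ by condensation. Hence $R_Z\pins\M^\T_\beta$, and so $R\pins\M^\T_\kappa$. By elementarity $\M^\T_\kappa$ extends $S$. But $i^\T_{\beta,\kappa}$ is continuous at $\beta^+$, so the $\kappa^+$ of $\M^\T_\kappa$ has cofinality less than $\kappa$. It therefore exceeds $o(S)$. Let $Q$ be the first level of $\M^\T_\kappa$ of height at least $o(S)$ that projects to $\kappa$. Then $Q_Z\pins\M^\T_\beta$ projects to $\beta$, so $Q_Z\pins S|\kappa$. Every countable hull of $Q$ embeds into some $Q_Z$, so $Q$ is a mouse.
\end{proof}

We next isolate the properties of the core model that conflict with $\LCC$.

\begin{definition}\label{cw}
A \emph{covering weasel} is a tame mouse $K$ of height $\Omega$ without Woodin cardinals such that the following hold for all sufficiently large regular $\lambda<\Omega$.
\begin{itemize}
\item[(1)] Every successor cardinal of $K$ above $\lambda$ has cofinality at least $\lambda$.
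\item[(2)] Let $\gamma\in(\lambda,\lambda^+)$ be a cardinal of $K$, and let $\langle Y_\alpha:\alpha<\lambda\rangle$ be a filtration of $K|\gamma$. There is a club $C\subseteq\lambda$ such that for all $\alpha\in C$ of uncountable cofinality, the collapse of $Y_\alpha$ is an initial segment of the last model of a normal tree on $K|\lambda$.
\end{itemize}
\end{definition}

\begin{thm}\label{nocw}
There is no covering weasel.
\end{thm}

\begin{proof}
Suppose $K$ is one. Take a correct $X\ni K$ and put $\bar K:=K_X$ and $\bar S_n:=\bar K\|(\aleph_n^+)^{\bar K}$. We consider only large $n$. Then $\aleph_n$ is a limit cardinal of $\bar K$, by Lemma \ref{limit}. In the collapse of $X$, (1) and (2) hold for $\bar K$ at $\aleph_n$. They remain true in $V$: the relevant cofinalities are correct, clubs remain clubs, and any two filtrations agree on a club.

\begin{claim}
Let $\kappa=\aleph_n$, and let $Q$ be a sound collapsing mouse for $\bar S_n$ with $\rho_\omega(Q)=\kappa$. There is a guided tree $\T$ on $Q$ of length $\kappa^++1$, with all critical points at least $\kappa$, such that $\M(\T\rest\kappa^+)=\bar K|\kappa^+$.
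\end{claim}

We iterate $Q$ by least disagreement with $\bar K$, and show inductively that $\bar K$ need not move and that the lengths of the extenders used are cardinals of $\bar K$. At a limit stage $\xi\leq\kappa^+$ the common part is then a cardinal initial segment of $\bar K$. As $\bar K$ has no Woodin cardinals, it contains the Q-structure, and Fact \ref{guided} gives the branch.

Suppose $\T$ has been built up to $\M^\T_\xi$, where $\xi<\kappa^+$. Choose a $\bar K$-cardinal $\gamma<\kappa^+$ above the heights of all its models. Fix a filtration of $\bar K|\gamma$ and a club as in (2). Let $Y$ be a $\kappa$-hull with $\alpha:=Y\cap\kappa$ of cofinality $\omega_1$. Then $\alpha$ is in the club and $Y\cap\bar K|\gamma=Y_\alpha$. So there is a normal tree $\U$ on $\bar K|\kappa$ whose last model extends $K':=(\bar K|\gamma)_Y$. Below $o(K')$, this tree uses the least disagreement with $K'$ at each step. The lengths of these extenders are successor cardinals of $K'$, and the branches are determined by the Q-structures in $K'$.

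By condensation $Q_Y\pins\bar K|\kappa$. This level agrees with $K'$ below $(\alpha^+)^{K'}$ and collapses that ordinal. It follows by induction that $\U$ begins with $\T_Y$, the only difference being that an extender applied to the root of $\U$ first drops to $Q_Y$ or below. The last model of $\T_Y$ has height less than $o(K')$. It is not an initial segment of $K'$, being either $Q_Y$ or unsound. So $\U$ continues.

By elementarity, the least disagreement between $\M^\T_\xi$ and $\bar K$ is an extender $E$ of $\M^\T_\xi$ alone, and $\lh(E)>\kappa$ is a successor cardinal of $\bar K$. By (1), $\cof(\lh(E))\geq\kappa$. This is also the cofinality of $(\crit(E)^+)^{\bar K}$. As $\kappa$ is a limit cardinal of $\bar K$, we get $\crit(E)\geq\kappa$. This last step is the argument of \cite[Section 3]{Adolf}, and it completes the proof of the Claim.

\medskip
Fix a large $n$. By (1) and Lemma \ref{limit}, $(\lambda_n^+)^K$ has cofinality $\lambda_n$. So Lemma \ref{thread} and Fact \ref{square}(ii) give a mouse $Q_n$ as in the Claim. Let $\T_n$ be the resulting tree. By Lemma \ref{long}, a proper initial segment $Q_{n+1}$ of its last model satisfies the hypothesis of the Claim at $\aleph_{n+1}$. Continue in this way. The concatenation of $\T_n,\T_{n+1},\ldots$ is a guided normal tree on $Q_n$. Its only cofinal branch passes through the last model of each $\T_j$ and drops there. By Fact \ref{guided}, this contradicts the iterability of the countable hulls of $Q_n$.
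\end{proof}

Here is the core model theory we quote.

\begin{fact}[\cite{JS,CMIP,MSS,MSch}]\label{K}
Let $F$ be an operator and $A$ a base for $F$-mice.
\begin{itemize}
\item[(a)] If $F^\#(A)$ does not exist, then $L^F_\Omega[A]$ satisfies \ref{cw}(1) for regular $\lambda>|A|^+$.
\item[(b)] Work in a transitive $F$-closed model of $\ZFC$ containing $A$, in which no $F$-closed inner model containing $A$ has a Woodin cardinal above $A$. Then the core model $K=K^F(A)$ exists and is a tame mouse without Woodin cardinals. For regular $\mu>|A|^+$, the level $K|\mu$ is uniformly definable from $A$ over $L_\mu(H_\mu,F)$. Both \ref{cw}(1) and \ref{cw}(2) hold for regular $\lambda>|A|^+$.
\end{itemize}
\end{fact}

Part (a) is Jensen's covering lemma. In (b), clause (1) is weak covering. Clause (2) says that the collapsed core model does not move in its coiteration with $K$. For countably closed hulls this is the family of statements $(1)_\alpha$ of \cite{MSS}, which suffices under the hypotheses of Theorem \ref{main}. The general case comes from the analysis of internally approachable chains in \cite{MSch}.

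\begin{thm}\label{closure}
For every operator $F$ and every base $A$ for $F$-mice, $M_1^{F,\#}(A)$ exists and is $\Omega$-iterable.
\end{thm}

\begin{proof}
If $F^\#(A)$ did not exist, $L^F_\Omega[A]$ would be a covering weasel, since (2) holds by condensation. So $F^\#$ is total. It supplies the Q-structures for trees on $M_1^{F,\#}(A)$, so we need only show that this mouse exists. Suppose it does not. We piece together a covering weasel from local core models; compare the stable core model of \cite{GSS}.

Let $\lambda\in(|A|^+,\Omega)$ be regular and $\mu:=\lambda^{++}$. Let $Z\prec H_\theta$ be the union of an internally approachable chain of $\mu$-hulls of length $\mu$. Code $Z\cap H_\mu$ by a set $D\subseteq\mu$ whose proper initial segments lie in $Z$, and put $N:=L^F_\Omega[D]$. By condensation $H_\mu^N=Z\cap H_\mu$. Since $F^\#(D)$ exists and $M_1^{F,\#}(A)$ does not, $N$ is a model of $\ZFC$ to which Fact \ref{K}(b) applies.

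The collapse of $Z$ sends $L_\mu(H_\mu,F)$ to its version in $N$. So $(K|\mu)^N$ is the premouse given by the same definition in $V$. By elementarity it is a mouse and satisfies (2) at $\lambda$, and it satisfies (1) at $\lambda$ for its own cardinals. These premice extend one another as $\lambda$ grows. Their union is a covering weasel, contradicting Theorem \ref{nocw}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pd}]
By Theorem \ref{closure} for the trivial operator, every base has a sharp. If $F=M_n^\#$ is defined on all bases, then the background construction in $M_1^{F,\#}(A)$ yields $M_{n+1}^\#(A)$. So $M_n^\#(A)$ exists for all $n$ and all bases $A$. As in \cite[Section 1]{Adolf}, this gives projective determinacy in the stated extensions.
\end{proof}

\section{Towards determinacy in $L(\mathbb R)$}

Assume now the hypotheses of Theorem \ref{main}. By Hausdorff's formula, $\lambda_n^{\aleph_0}=\lambda_n$ for all large $n$. Call $n$ \emph{suitable} for a base $A$ if
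\[|A|<\lambda_{n-1}=\lambda_{n-1}^{\aleph_0}\quad\text{and}\quad 2^{\lambda_{n-1}}=\lambda_n .\]
Call $A$ \emph{small} if every mouse over $A$ is meek. Our goal is to show that there is no small base, so suppose there is one.

\begin{fact}[{\cite[Sections 2 and 3]{JSSS}, using \cite{ANS}}]\label{Kc}
Let $A$ be small. Then the certified $K^c(A)$ exists, and $W:=K^c(A)|\Omega$ is a mouse. For suitable $n$, the sound mice that extend $W|\lambda_n$ and have projectum $\lambda_n$ are linearly ordered by $\ins$. Their union $S_n$ is a mouse that satisfies $\ZFC^-$, its largest cardinal is $\lambda_n$, and $\cof(o(S_n))\geq\lambda_n$.
\end{fact}

Indices $n$ will always be suitable. Let $\eta_n\leq\lambda_n$ be the supremum of the Woodin cardinals of $S_n$, and let $B_n:=W|\eta_n$. If there are no such cardinals, let $B_n:=A$ and $\eta_n:=o(A)$. The sequence of the $\eta_n$ is nondecreasing. If $\eta_n<\lambda_n$, then $S_n$ is a mouse over $B_n$ without Woodin cardinals.

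We shall twice use the wellfoundedness of the mouse order, in the following form. Let $Q,R$ be countable mice over $a$, where $Q$ is sound and projects to $a$, and $R$ is iterated at degree $k$. Say that $Q$ \emph{beats} $R$ if the master code of $Q$ is not $r\Sigma_{k+1}$ over $R$ in parameters. In that case comparison iterates $R$, without dropping, onto an initial segment of an iterate of $Q$, and the passage from $Q$ to this segment drops in model or degree. Otherwise $Q$ is a level or a core of $R$. We have:
\begin{itemize}
\item[$(\dagger)$] There is no sequence $\langle Q_j,R_j:j<\omega\rangle$ in which $Q_j$ beats $R_j$, and $Q_{j+1}$ is an initial segment of an iterate of $R_j$, regarded as a mouse over one of its strong cutpoints.
\end{itemize}
Here the iteration of $R_j$ is required to follow every strategy for $R_j$. Indeed, copying such a sequence would produce a stack on $Q_0$ that drops infinitely often.

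The next argument follows an idea of Steel \cite{CMMW}.

\begin{lemma}\label{base}
There is a small base $A$ such that, whenever $\eta_n<\lambda_n$, the $B_n$-mouse $S_n$ is $\Omega$-iterable.
\end{lemma}

\begin{proof}
Suppose not, and let $A$ be small. By Fact \ref{guided} there is a guided tree $\T\in H_\Omega$ on some $S_n$, above $\eta_n$, such that $\Lp(A')$ contains no Q-structure for $A':=\M(\T)$. Let $R$ be any mouse over $A'$, and let $Y\prec H_\theta$ be countable with $\T,R\in Y$. The strategy of $(S_n)_Y$ chooses a branch of $\T_Y$. Its Q-structure $Q$ is a meek mouse over $A'_Y$. By elementarity $Q$ is neither a level nor a core of $R_Y$, so $Q$ beats $R_Y$. In particular $R$ is meek. Thus $A'$ is small.

So we can repeat the step $A\mapsto A'$ infinitely often, obtaining trees $\T_j$ on mice $S^j$. Take one countable $Y$ containing this sequence. Let $Q_j$ be the Q-structure for $(\T_j)_Y$ and let $R_j:=(S^{j+1})_Y$. This contradicts $(\dagger)$.
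\end{proof}

Fix such an $A$. The $\Omega$-strategy $\Sigma_n$ of $S_n$ over $B_n$ is the guided one, so it is unique. The first assertion below is a form of the universality theorem of \cite{MSchindler}. We include a proof because we need it for premice that may not be iterable.

\begin{lemma}\label{univ}
Suppose $\eta_n<\lambda_n$. No coiteration of a $B_n$-premouse of size less than $\lambda_n$ with $S_n$, in which $S_n$ follows $\Sigma_n$, has length $\lambda_n+1$. Hence $W\|(\eta_n^+)^W=\Lp(B_n)$.
\end{lemma}

\begin{proof}
Write $\lambda,S$ for $\lambda_n,S_n$, and let $(\T,\U)$ be a counterexample. The main branch of $\T$ sends a critical point to $\lambda$. By the termination argument for comparison, the main branch of $\U$ does not. So that branch does not drop, and its map $i:S\to S^*$ fixes $\lambda$. As $i$ is cofinal, $\cof(o(S^*))\geq\lambda$. Lemma \ref{long} gives a collapsing mouse $Q^*$ for $S^*$. There is no extender of $Q^*$ indexed at $o(S^*)$, since its length would have cofinality less than $\lambda$.

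Let $Z$ be a $\lambda$-hull and $\beta:=Z\cap\lambda$. Then $\beta$ is inaccessible in $S^*$ and closed under $i$. So it is regular in $W$ and fixed by $i^\U_{0,\beta}$. Put $j:=i\rest(W|\beta)$. We have $S_Z\ins W$ apart from a possible top extender, by condensation, and
\[S^*_Z=\Ult(S_Z,j),\qquad S^*\|(\beta^+)^{S^*}=\Ult(W\|(\beta^+)^W,j).\]
Since $Q^*_Z\pins S^*$ collapses $o(S^*_Z)$, we get $o(S_Z)<(\beta^+)^W$. Let $R\pins W$ be the collapsing mouse for $S_Z$, of degree $k$.

The premouse $\Ult_k(R,j)$ is $\beta$-sound and embeds into $i^\U_{0,\beta}(R)$ by a map that fixes $o(S^*_Z)$ pointwise. By condensation it is a level of $S^*$, so it is $Q^*_Z$. Thus $R$ is the collapse of $\Hull_{k+1}^{Q^*_Z}(j[\beta]\cup p_{k+1}(Q^*_Z))$. Let $Q$ be the collapse of $\Hull_{k+1}^{Q^*}(i[\lambda]\cup p_{k+1}(Q^*))$. We have shown that $Q_Z=R$. As $Z$ was arbitrary, $Q$ is a sound collapsing mouse for $S$ with projectum $\lambda$. This contradicts the definition of $S$.

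For the second assertion, suppose that some level of $\Lp(B_n)$ projecting to $B_n$ is missing from $W$. The least one is tame, and by Fact \ref{guided} it can be coiterated with $S$, using the Q-structures from the $S$-side. By the first assertion it loses. So it is a level of $S$ after all.
\end{proof}

We want to see that $W$ has many Woodin cardinals. If it had none, we would like to apply Theorem \ref{closure} to the operator that assigns to each premouse its Q-structure. This operator need not be defined on premice that are not iterable. The next definition supplies a substitute value.

By \emph{the construction} of a mouse $N\models\ZFC$ over a base we mean the maximal fully backgrounded construction of \cite[\S11]{FSIT}. Its background extenders are the total extenders on the $N$-sequence whose strength is inaccessible in $N$. Its levels inherit iterability from $N$, by lifting trees \cite[\S12]{FSIT}.

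\begin{definition}
Let $x$ be a $B$-premouse that satisfies $\ZFC$ and has no Woodin cardinals. A \emph{refutation} of $x$ is a putative normal tree $\T$ on $x$ whose branches at limit stages have Q-structures, and for which one of the following holds.
\begin{itemize}
\item[(a)] $\T$ has an illfounded last model.
\item[(b)] $\T$ has a last model $x^*$, reached without dropping, and comes with a Q-structure for $x^*$.
\item[(c)] $\T$ has limit length, and comes with a Q-structure for $\M(\T)$ that is not the Q-structure of any cofinal branch.
\end{itemize}
A premouse $N\models\ZFC$ with $x\in N$ \emph{refutes} $x$ if, for some $\gamma\geq o(x)$ and some $\zeta$, there is a refutation of $x$ in $N^{\Col(\omega,\zeta)}$ all of whose Q-structures are \emph{certified}. This means that each is an initial segment of a $B$-premouse which has a $k$-embedding, $k$ being its degree, into the $k$-th core of a level of the construction of $N$ over $B$ with critical points above $\gamma$.
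\end{definition}

This is a first order property of $N$. Being a refutation is absolute to transitive models of $\ZFC$. For (c), this is because a branch with a given Q-structure is unique, and so belongs to every such model that contains the tree and the Q-structure.

\begin{lemma}\label{norefute}
Let $N$ be a meek mouse over $B$ with least Woodin cardinal $\delta$. Then $N$ does not refute $N|\delta$.
\end{lemma}

\begin{proof}
Suppose it does. Passing to hulls, we may assume that $N$ is countable and pointwise definable from parameters in $B\cup\delta$. Take a generic $g\in V$ and a refutation $\T\in N[g]$ with certified Q-structures. These are mice.

Let $i:N\to N^*$ come from a non-dropping tree on $N|\delta$ by the strategy of $N$. We claim that no Q-structure $Q\in N[g]$ for $N^*|i(\delta)$ is a mouse. Otherwise compare $Q$ with $N^*$ above $i(\delta)$. Since $N^*\models\ZFC$ and $i(\delta)$ is Woodin there, $N^*$ iterates onto a proper initial segment of an iterate of $Q$. So the theory of $N^*$ in parameters from $B\cup i(\delta)$ belongs to $Q$. But $N^*$ is pointwise definable from these parameters. Hence $N^*\in N[g]$, although $o(N^*)\geq o(N)$.

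Now suppose that $\T\rest\xi$ follows the strategy of $N$, where $\xi\leq\lh(\T)$ is a limit, and let $b$ be the branch the strategy chooses. By the claim, it is not the case that $b$ is non-dropping with $i_b(\delta)=\delta(\T\rest\xi)$. So $b$ has a Q-structure, which must be the certified one. By induction $\T$ follows the strategy, and (a) and (c) fail. The claim also excludes (b).
\end{proof}

To find refutations we use nested background constructions, a standard tool in descriptive inner model theory (see \cite{Sargsyan}). We quote three results.
\begin{itemize}
\item A unique normal strategy extends to stacks, by a definition that is local in that strategy \cite{Stacks}.
\item A background construction does not move in comparison with a premouse that lies below its critical points and whose strategy is preserved by its background extenders \cite[Lemma 3.23]{ST}.
\item If an extender of the background universe coheres with the construction far enough, then its restrictions to the constructed model belong to that model, and the proper ones are on its sequence up to the usual exceptions \cite[Lemma 11.4]{FSIT}.
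\end{itemize}

\begin{lemma}\label{nested}
Let $y$ be a base. Let $\mathcal R\in H_\Omega$ be a set of premice over bases in $y\cup\{y\}$, each a normal iterate of a premouse with a unique $\Omega$-strategy. There is an $\Omega$-iterable mouse $N\models\ZFC$ over $y$ such that each $R\in\mathcal R$ iterates, without dropping, onto a core of a level of the construction of $N$ over the base of $R$.
\end{lemma}

\begin{proof}
Let $F$ be the join of the strategies, and let $c$ be a base coding $y$, $\mathcal R$ and the trees involved. By Theorem \ref{closure}, $M:=M_1^{F,\#}(c)$ exists. Let $\delta$ be its Woodin cardinal, and let $N$ be the result of the construction of $M|\delta$ over $y$.

Each $R\in\mathcal R$ has a $(\delta+1)$-strategy in $M$ which the extenders of $M$ preserve. Each background extender of the construction of $N$ is, up to its strength, the restriction of an extender of $M$. So that construction does not move against $R$. If the conclusion fails, there is therefore a tree $\T\in M$ on $R$ of length $\delta+1$ such that $\M(\T\rest\delta)$ is the result $N'$ of the construction.

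Choose $\mu<\delta$ that is strong up to $\delta$ in $M$ with respect to $(N,N',\T)$. As in the comparison lemma, the extender $E$ applied at $\mu$ on the main branch of $\T$ is a restriction of any sufficiently strong witness to this. Applying the third result to $N$ and then to $N'$ gives $E\in N'$. But $E$ collapses $\lh(E)$, which is a cardinal of $N'$.
\end{proof}

\begin{lemma}\label{refute}
Suppose $\eta_n<\lambda_n$. Let $x\models\ZFC$ be a $B_n$-premouse of size less than $\lambda_n$ without Woodin cardinals, and let $y$ be a base with $x\in y\cup\{y\}$. Then an $\Omega$-iterable level of $\Lp(y)$ refutes $x$.
\end{lemma}

\begin{proof}
Coiterate $x$ with $S_n$, producing $\T$ and $\U$. At a limit stage the $S_n$-side provides a Q-structure for the common part. Extend $\T$ by the branch with this Q-structure. Stop if there is no such branch, or if an illfounded model appears. By Lemma \ref{univ} the process ends by stage $\lambda_n$. If it ends successfully, then for reasons of size $x$ iterates without dropping onto some $x^*\ins\M^\U_\infty$. The model $\M^\U_\infty$ either has no Woodin cardinals or projects below $o(x^*)$, so one of its initial segments is a Q-structure for $x^*$. In every case $\T$ is a refutation of $x$ whose Q-structures are initial segments of models of $\U$.

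Apply Lemma \ref{nested} to the set of models of $\U$. The iteration maps certify the Q-structures, using levels below some $\zeta<o(N)$. Take $\zeta$ large enough that $\Col(\omega,\zeta)$ makes everything involved countable. The existence of a refutation certified by these levels is a $\Sigma_1$ statement about hereditarily countable parameters from $N$. It holds in $V^{\Col(\omega,\zeta)}$, so it holds in $N^{\Col(\omega,\zeta)}$ by Shoenfield absoluteness. (The witness lies in the model $M|\delta$ of Lemma \ref{nested}, which has the same ordinals as $N$.) Thus $N$ refutes $x$. The least level of $N$ that does so is followed by one that projects to $y$, so it is a level of $\Lp(y)$.
\end{proof}

\begin{lemma}\label{cofinal}
The $\eta_n$ are cofinal in $\Omega$.
\end{lemma}

\begin{proof}
Otherwise $B:=B_n$ is eventually constant, with $\eta_n<\lambda_n$. For a $B$-premouse $y\models\ZFC$ in $H_\Omega$, let $y^-$ be $y$ cut at its least Woodin cardinal, or $y$ if there is none. Let $N(y)$ be the least level of $\Lp(y)$ that is a Q-structure for $y$ or refutes $y^-$. It exists by Lemma \ref{refute}, applied with $n$ large. Let $J_0(y)$ be the least level from $N(y)$ on that projects to $y$. On other bases let $J_0$ be trivial. Then $J_0$ is a first order mouse operator with $\Omega$-iterable values, defined on all bases above $B$.

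To make it relativize well, let $J_{l+1}(y)$ be the least projecting level of $\Lp(y)$ that has a $\ZFC$ initial segment whose construction over $z$ reaches $J_l(z)$, for every base $z\in y\cup\{y\}$ above $B$. By Lemma \ref{nested}, it exists and is $\Omega$-iterable. Let $J(y)$ be the least projecting level above all $J_l(y)$. Then $J$ is an operator.

By Theorem \ref{closure}, $M:=M_1^{J,\#}(B)$ exists. Let $\delta$ be its Woodin cardinal, let $P$ be the result of the construction of $M|\delta$ over $B$, and let $N:=N(P)\in M$. Coiterate $P$ with $S_n$, for a large $n$, using their strategies. Since $|P|=|B|$, Lemma \ref{univ} gives a non-dropping iteration map $i:P\to P^*\ins S^*$, where $S^*$ is the last model of the tree $\U$ on $S_n$. As in the last proof, some $Q^*\ins S^*$ is a Q-structure for $P^*$. Write $\delta^*:=o(P^*)$.

The premouse $J_0(P)$ contains no new bounded subsets of $\delta$. So we may regard the tree on $P$ as a tree on $J_0(P)$, of the least degree $k$ with $\rho_{k+1}(J_0(P))\leq\delta$. Lifting it to $M$ gives an iteration map $j$ of $M$, and embeds the last model into $j(J_0(P))=J_0(j(P))$. Hence the last model is a sound mouse over $P^*$ projecting to $P^*$. So the image $N^*$ of $N$ is a level of $\Lp(P^*)$.

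\emph{Case 1: $N$ is not a Q-structure for $P$.} Then $N^*$ refutes $(P^*)^-$ and $\delta^*$ is Woodin in $N^*$. Therefore $N^*\ins Q^*\ins S^*$. So $N^*$ is a meek mouse over $B$, contradicting Lemma \ref{norefute}.

\emph{Case 2: $N$ is a Q-structure for $P$.} By \cite[\S11]{FSIT}, the extenders of $P$ witness Woodinness for every subset of $\delta$ in $M$ that is amenable to $P$. So $N$ projects below $\delta$. In fact $\rho_{k+1}(N)<\delta$. Otherwise the reduct of $N$ would be an amenable structure on $P$ belonging to $M$. Since $\delta$ is inaccessible in $M$, this structure would have cofinally many elementary initial segments, and so would define no new bounded subset of $\delta$.

Inaccessibility also gives:
\begin{itemize}
\item[$(*)$] for $\alpha<\delta$ and $q\in N$, the set $\Hull^N_{k+1}(\alpha\cup\{q\})\cap\delta$ is bounded in $\delta$.
\end{itemize}
Each instance of $(*)$, with its bound, is an $r\Pi_{k+1}$ statement. The map $i$ is cofinal in $\delta^*$, and $N^*$ is generated by $\delta^*$ and the range of $i$. So $(*)$ holds for $N^*$ and $\delta^*$. Also $\rho_{k+1}(N^*)\leq i(\rho_{k+1}(N))<\delta^*$. Thus $N^*=Q^*$, and by $(*)$ it is not $(k+1)$-sound as a $B$-premouse. It follows that $N^*=S^*$ and that the main branch of $\U$ drops.

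Choose $\xi$ on this branch, past all drops, such that $\delta^*$ is in the range of $i^\U_{\xi,\infty}$ and the generators of $\U\rest(\xi+1)$ are bounded in $\delta^*$. (If the last index of $\U$ is a successor, take that index.) The range of $i^\U_{\xi,\infty}$ is contained in a hull of the form in $(*)$. By meekness no Woodin cardinal is a critical point along the branch, so this range is cofinal in $\delta^*$. This contradicts $(*)$.
\end{proof}

Let $P_n:=S_n\|(\eta_n^+)^{S_n}$, which is $S_n$ itself if $\eta_n=\lambda_n$.

\begin{lemma}\label{cofs}
The cofinalities of the ordinals $o(P_n)$ are unbounded in $\Omega$.
\end{lemma}

\begin{proof}
If $\eta_n=\lambda_n$ infinitely often, this follows from Fact \ref{Kc}. Otherwise, by Lemma \ref{cofinal}, for each large $n$ there is $n'>n$ with $\eta_n<\lambda_n\leq\eta_{n'}<\lambda_{n'}$. We show that $\cof(o(P_{n'}))\geq\lambda_n$.

Suppose not. Take a countably closed $Z\prec H_\theta$ of size $\lambda_{n-1}$ that contains the relevant objects, includes $B_n$, and is cofinal in $o(P_{n'})$. Put $y:=(B_{n'})_Z$. We claim that $(P_{n'})_Z=\Lp(y)$. If not, take the first level of $\Lp(y)$ beyond $(P_{n'})_Z$ that projects to $y$, and form its fine ultrapower by the uncollapse map. By countable closure, the countable hulls of this ultrapower embed back into that level. So the ultrapower is a sound mouse over $B_{n'}$ projecting to $B_{n'}$. It extends $P_{n'}$ because $Z$ is cofinal. This contradicts Lemma \ref{univ}.

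Let $\delta\leq\eta_{n'}$ be the least Woodin cardinal of $W$ above $\eta_n$. The $B_n$-premouse $x:=(W|\delta)_Z$ has size less than $\lambda_n$. By Lemma \ref{refute}, a level of $\Lp(y)=(P_{n'})_Z$ refutes $x$. By elementarity, a level of $W$ above $\eta_{n'}$ refutes $W|\delta$. This contradicts Lemma \ref{norefute}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{cofinal} and \ref{cofs}, choose $n_0<n_1<\cdots$ such that $\eta_{n_{j+1}}$ and $\cof(o(P_{n_{j+1}}))$ both exceed $o(P_{n_j})$. Let $X$ be a correct hull containing $W$ and this sequence, and put $\nu_j:=(\eta_{n_j})_X$. After discarding finitely many terms, Lemma \ref{thread} and Fact \ref{square}(i) give a collapsing mouse $Q_j$ for $(P_{n_j})_X$, say of degree $k_j$.

The mouse $Q_{j+1}$ is a direct limit of levels of $(P_{n_{j+1}})_X$, along a sequence of cofinality greater than $\nu_j$. So each $r\Sigma_{k_{j+1}+1}$ subset of $\nu_j$ over $Q_{j+1}$ is already definable over one of these levels. It therefore belongs to $W_X$, and hence to $Q_j$. Both mice have $\nu_j$ as a strong cutpoint. As mice over $W_X|\nu_j$, then, $Q_j$ beats $Q_{j+1}$. This contradicts $(\dagger)$, so there is no small base.

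For each base $A$, let $M(A)$ be the least sound mouse over $A$ that is not meek. It is tame and projects to $A$. Let $\T\in H_\Omega$ be a guided tree of limit length on $M(A)$, and let $Y$ be a countable hull. The Q-structure of the true branch of $\T_Y$ has only meek proper levels, so it is an initial segment of $M(\M(\T))_Y$. By elementarity and Fact \ref{guided}, $M(A)$ is $\Omega$-iterable.

Iterating the top extender of $M(\emptyset)$ through the ordinals leaves an inner model with a proper class of Woodin cardinals. Also $M_\omega^\#\pins M(\emptyset)$, so $M_\omega^\#$ has a unique $\Omega$-strategy. By \cite{Stacks}, it remains $(\omega_1+1)$-iterable after any forcing of size less than $\Omega$. By Woodin's theorem, an $(\omega_1+1)$-iterable $M_\omega^\#$ implies $\ADLR$; see \cite[Section 7]{Outline}.
\end{proof}

\section{Open Questions}

Cardinal arithmetic entered only through Fact \ref{Kc} and the countably closed hull in Lemma \ref{cofs}.

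\begin{question}
Does $\LCC$ alone imply $\ADLR$?
\end{question}

Meekness made the ordinals $\eta_n$ strong cutpoints. This fails if $K^c$ has a strong cardinal that is a limit of Woodin cardinals, and we do not know how to obtain an infinite descent in that case.

\begin{question}
Do $\LCC$ and the $\GCH$ imply that there is a mouse that is not tame?
\end{question}

Our arguments use infinitely many consecutive cardinals. They do not settle Questions 1 and 3 of \cite{Adolf}.

\end{document}
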